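\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Exact mixing amplitudes and a sharp bound on $\phi_s$ \\ for Gauged Flavour Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

{address={}}

\begin{abstract}
We sum in closed form the tree-level contributions of the 24 flavour gauge bosons to neutral meson mixing in the model with gauged $SU(3)^3$ flavour symmetry, which so far have been computed numerically. We then bound the $B_s$ mixing phase over the whole parameter space, with no input from $\epsilon_K$ or $S_{\psi K_S}$. Up to a negligible remainder the shift of $\phi_s$ is negative, and its largest size is an explicit function of the top-partner mass, one Yukawa coupling and the new contribution to $\Delta m_K$.
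\end{abstract}

\maketitle

\section{Introduction}

In 2012 the first LHCb data showed that the phase $\phi_s$ of $B_s$ mixing is close to its Standard Model (SM) value. The world average is now $\phi_s=-0.052\pm0.013$, against a SM prediction of $-0.0376^{+0.0006}_{-0.0005}$ (both as quoted in \cite{LHCb}). To test a model of New Physics at this precision one needs to know how large a shift $\delta\phi_s$ it allows, and of which sign.

Carlucci \cite{Carlucci} observed that the small phase agrees well with the gauged flavour model of Grinstein, Redi and Villadoro \cite{GRV}. The argument rested on a parameter scan by Buras, Carlucci, Merlo and Stamou \cite{BCMS}, in which the points compatible with $\epsilon_K$ and $S_{\psi K_S}$ had a SM-like $S_{\psi\phi}$; see also the recent account in \cite{Buras26}. The gauge boson spectrum was found analytically in \cite{GRV} for a single flavon, a case with no flavour violation. For the full model the $24\times24$ mass matrix was diagonalized numerically in \cite{BCMS}, and later by Bishara et al.\ \cite{Bishara}, who also tested an expansion of the $B_{d,s}$ amplitudes in the SM Yukawa couplings. To our knowledge no closed expression for the amplitudes has been given. In the second section we will derive one, Eq.~\eqref{main}, valid for arbitrary parameters. From it we will prove that the kaon amplitude is CP-conserving to within $1.6\times10^{-4}$, Eq.~\eqref{kaon}, and we will obtain a two-sided bound on the CP-violating part of the $B_s$ amplitude, Eq.~\eqref{Bs}, whose upper limit is attained to within 3\%.

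In the third section we will compare these results with the data. The conditions on $\epsilon_K$ and $S_{\psi K_S}$ turn out to be unnecessary. For a top partner above 1.5 TeV, a flavon Yukawa coupling up to one, and a new contribution to $\Delta m_K$ not exceeding the measured value, we find $-0.0035\lesssim\delta\phi_s\lesssim0$.

\section{Exact results for meson mixing}

The gauge bosons contribute to mixing at tree level, and this is the order at which we work in this section. As in \cite{BCMS}, we leave out flavon exchange, which depends on an unspecified scalar potential. The triples $(i,j,k)$ and $(\alpha,\alpha',\alpha'')$ are always cyclic permutations of $(1,2,3)$, and label down-type and up-type flavours respectively.

\subsection{The effective Hamiltonian}

The model \cite{GRV} gauges $SU(3)_Q\times SU(3)_U\times SU(3)_D$. It contains weak-singlet quarks $\Psi_{uR},\Psi_{dR}\sim(3,1,1)$, $\Psi_{uL}\sim(1,3,1)$, $\Psi_{dL}\sim(1,1,3)$ and two flavons, with
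\be
\mathcal L\supset\lambda_d\bar Q_LH\Psi_{dR}+\lambda_d'\bar\Psi_{dL}Y_d\Psi_{dR}+M_d\bar\Psi_{dL}D_R+\text{h.c.}
\ee
and analogous up-type terms. The vevs are $Y_d=\text{diag}(d_1,d_2,d_3)$ and $Y_u=\text{diag}(u_1,u_2,u_3)V$, with decreasing entries and $V$ unitary. The light down quarks are $c_{Li}Q_L^i-s_{Li}\Psi^i_{dL}$ and $c_{Ri}D_R^i-s_{Ri}\Psi^i_{dR}$, where $c$ and $s$ are cosines and sines. The CKM matrix differs from $V$ by a positive rescaling of rows and columns, which leaves the unitarity angles unchanged. Absorbing the gauge couplings in the fields, the mass term of the gauge bosons is
\be\label{mass}
\Tr|A_UY_u-Y_uA|^2+\Tr|A_DY_d-Y_dA|^2~,\qquad A\equiv A_Q~.
\ee

For a hermitian matrix $X$ we write $X_k=X_{ij}$ and $\tilde X_\alpha=(VXV^\dagger)_{\alpha'\alpha''}$, so that $k=1,2,3$ refers to the $B_s$, $B_d$ and $K$ systems. We also define
\be
\kappa_k=\frac{2d_id_j}{d_i^2+d_j^2}~,\qquad
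\delta_k=\frac{d_i^2+d_j^2}{(d_i^2-d_j^2)^2}~,\qquad
\eta_\alpha=\frac{u_{\alpha'}^2+u_{\alpha''}^2}{(u_{\alpha'}^2-u_{\alpha''}^2)^2}~.
\ee
Completing the squares, the second trace in \eqref{mass} becomes
\be
\sum_id_i^2(A_D-A)_{ii}^2+\sum_k(d_i^2+d_j^2)\,|(A_D)_k-\kappa_kA_k|^2+\sum_k\frac{|A_k|^2}{\delta_k}~.
\ee
The shifted $A_D$ is still traceless, and its mass term conserves each down-type flavour, so it does not mediate $\Delta F=2$ transitions. After the same step for $A_U$, the remaining eight fields have the mass term
\be
q(A)=\sum_k|A_k|^2/\delta_k+\sum_\alpha|\tilde A_\alpha|^2/\eta_\alpha~.
\ee

Let $\langle\cdot\rangle_q$ be the normalized Gaussian average with weight $e^{-q}$. Integrating out fields with mass term $q$ and coupling $j\cdot A$ gives $\mathcal H=\frac12\langle(j\cdot A)^2\rangle_q$. Denoting the light down quarks by $\psi_i$, we obtain
\begin{subequations}\label{Heff}
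\be
\mathcal H_k=\tfrac12\,G_k\left[\bar\psi_i\gamma_\mu(\ell_kP_L+r_kP_R)\psi_j\right]^2+\text{h.c.}~,\qquad G_k=\langle A_k^2\rangle_q~,
\ee
\be
\ell_k=c_{Li}c_{Lj}+\kappa_ks_{Li}s_{Lj}~,\qquad r_k=s_{Ri}s_{Rj}+\kappa_kc_{Ri}c_{Rj}~.
\ee
\end{subequations}
In each system the 24 bosons thus act like a single $Z'$. The LL, LR and RR coefficients share one phase and do not depend on the gauge couplings.

\subsection{The sum over the flavour gauge bosons}

The sides of the $k$-th unitarity triangle are $\sigma_{\alpha k}=V^*_{\alpha i}V_{\alpha j}$, with $\sum_\alpha\sigma_{\alpha k}=0$. If $J>0$ is the Jarlskog invariant and $C_{\alpha k}$ is the cotangent of the angle opposite to $\sigma_{\alpha k}$, then
\be\label{sides}
\sigma^*_{\alpha'k}\sigma_{\alpha''k}=J(i-C_{\alpha k})~,\qquad|\sigma_{\alpha k}|^2=J(C_{\alpha'k}+C_{\alpha''k})~.
\ee
The rows of $C$ give the angles of the other three unitarity triangles \cite{Lebed,HDS}. For a triple $x$ let $S(x)=x_1x_2+x_2x_3+x_3x_1$; every row and every column of $C$ has $S=1$. We introduce three triples $R_k$ and six numbers,
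\be
R_{\alpha k}=C_{\alpha k}(\delta_k+\eta_\alpha)~,\qquad S_k=S(R_k)~,\qquad\hat S_k=S(R_i+R_j)~.
\ee
Our first result is that, \emph{for all positive $\delta_k$ and $\eta_\alpha$,}
\begin{subequations}\label{main}
\be
G_k=\frac{\delta_k^2}{2J\Delta}\sum_\alpha W_{\alpha k}\,\sigma_{\alpha k}^2~,
\ee
\be
W_k=\hat S_kR_k+S_jR_i+S_iR_j~,\qquad\Delta=\sum_k\big(S_k\hat S_k-S_iS_j\big)~.
\ee
\end{subequations}
The amplitude for $D$ mixing follows by $\delta\leftrightarrow\eta$ and $V\to V^\dagger$, keeping $J>0$. The proof has three steps.

First we reduce the eight variables to four. Let $\mathcal X$ be the space of hermitian matrices $X$ such that both $X$ and $VXV^\dagger$ have zero diagonal, and set
\be
N(X)=\sum_k\delta_k|X_k|^2+\sum_\alpha\eta_\alpha|\tilde X_\alpha|^2~.
\ee
Since $J\neq0$, no entry of $V$ vanishes, and a traceless matrix that is diagonal in both bases is zero. Hence $A\mapsto(A_k/\sqrt{\delta_k},\,\tilde A_\alpha/\sqrt{\eta_\alpha})$ embeds the traceless hermitian matrices in $\mathbb C^6=\mathbb R^{12}$, with squared norm $q$. Write a generic vector of $\mathbb C^6$ as $(\sqrt{\delta_k}X_k,-\sqrt{\eta_\alpha}Z_{\alpha'\alpha''})$, with $X$ and $Z$ hermitian with zero diagonal. It is orthogonal to the image exactly when $\Tr[(X-V^\dagger ZV)A]=0$ for all $A$, that is when $Z=VXV^\dagger$. The orthogonal complement is therefore $\mathcal X$, with squared norm $N$. A standard Gaussian vector in $\mathbb C^6$ is the sum of independent standard Gaussian vectors in the two subspaces, and the square of each of its complex coordinates has zero mean. This gives
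\be\label{dual}
G_k=-\delta_k^2\,\langle X_k^2\rangle_N~.
\ee

Next we choose the coordinates $T_{\alpha k}=\re(\sigma^*_{\alpha k}X_k)$. For each $k$ this is a bijection between $X_k\in\mathbb C$ and real triples with zero sum. Moreover $2\sum_kT_{\alpha k}=(VXV^\dagger)_{\alpha\alpha}$, so $\mathcal X$ corresponds to the real matrices $T$ whose rows and columns all sum to zero. In each triangle one has
\be\label{tri}
J|X_k|^2=\sum_\alpha C_{\alpha k}T_{\alpha k}^2~,\qquad J^2X_k^2=\sum_\alpha\sigma_{\alpha'k}\sigma_{\alpha''k}T_{\alpha k}^2~.
\ee
Indeed, by \eqref{sides} both hold in the three directions $X_k=i\sigma_{\alpha k}$, and three directions determine a quadratic form on the plane. (The first is the familiar cotangent formula of network theory \cite{Duffin}.) Let $E_k$ and $P_\alpha=V^\dagger E_\alpha V$ be the projectors on the down-type and up-type flavours. Using $E_kXE_k=0$ and $\Tr(P_\alpha X)=0$,
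\be
2T_{\alpha k}=\Tr\left[P_\alpha(1-E_k)X(1-E_k)\right]=-\Tr\left[X\{P_\alpha,E_k\}\right]~.
\ee
The last expression is symmetric between the two bases, so the construction made in the up basis gives the same numbers $T_{\alpha k}$. Therefore
\be\label{net}
J|\tilde X_\alpha|^2=\sum_kC_{\alpha k}T_{\alpha k}^2~,\qquad JN=\sum_{\alpha,k}R_{\alpha k}T_{\alpha k}^2~.
\ee
This is the power dissipated by conserved currents in a network joining each up-type to each down-type flavour, with resistances $R_{\alpha k}$ (negative for obtuse angles). The quantity $\Delta$ is its Kirchhoff polynomial.

Finally we integrate over the columns $i$ and $j$. On triples with zero sum, in the coordinates $(T_1,T_2)$, the form $\sum_\alpha x_\alpha T_\alpha^2$ has the matrix
\be\label{matrix}
\mathbf x=\begin{pmatrix}x_1+x_3&x_3\\x_3&x_2+x_3\end{pmatrix}~,\qquad\det\mathbf x=S(x)~.
\ee
The matrix $\mathbf R_i+\mathbf R_j$ is positive definite, since it represents $JN$ on the subspace where column $k$ vanishes. At fixed column $k$ the sum of the other two columns is fixed, and the Gaussian integral replaces their forms by the parallel sum \cite{AD}
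\be
\mathbf R_i(\mathbf R_i+\mathbf R_j)^{-1}\mathbf R_j=(S_j\mathbf R_i+S_i\mathbf R_j)/\hat S_k~,
\ee
where we used the linearity of the adjugate of $2\times2$ matrices. Column $k$ is thus left with the weight $\exp[-\sum_\alpha W_{\alpha k}T_{\alpha k}^2/(J\hat S_k)]$. Expanding the quadratic form $S$ gives $S(W_k)=\hat S_k\Delta$, and inverting \eqref{matrix} gives
\be
\langle T_{\alpha k}^2\rangle_N=J\,(W_{\alpha'k}+W_{\alpha''k})/(2\Delta)~.
\ee
We insert this in the second identity \eqref{tri} and use $\sigma_{\alpha'k}+\sigma_{\alpha''k}=-\sigma_{\alpha k}$. Together with \eqref{dual}, this proves \eqref{main}.

\subsection{The constraints from quark masses and mixings}

From now on we fix the SM parameters at values close to the central ones \cite{PDG}. We take $m_s/m_d=20$, $m_b/m_s=54$, $m_c/m_u=500$, $m_t/m_c=270$, and
\be
C_{11}=\cot\beta_s=53.2~,\quad C_{12}=\cot\beta=2.39~,\quad C_{32}=\cot\gamma=0.452~,\quad C_{33}=1540~.
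\ee
The other cotangents follow from $S=1$. With $a_k=C_{1k}$, $b_k=C_{2k}$, $L_k=C_{2k}+C_{3k}=|\sigma_{1k}|^2/J$ and $\rho_k=b_k/L_k$, one finds
\be\label{inputs}
\begin{array}{c|cccc}
k&a_k&b_k&L_k&\rho_k\\\hline
1&53.2&0.474036&0.0228176&20.7750\\
2&2.39&-0.028248&0.423752&-0.066661\\
3&-2.269257&2.273256&1542.27&0.0014740
\end{array}
\ee
All the new parameters of the model remain free.

Each quark and its heavier partner have masses $m$ and $m'$ equal to the singular values of $\left(\begin{smallmatrix}0&w\\M&\lambda'Y\end{smallmatrix}\right)$, where $w=\lambda\langle H\rangle$ and $Y=d_i$ or $u_\alpha$. Hence \cite{GRV}
\be\label{seesaw}
mm'=Mw~,\qquad\lambda'^2Y^2=(M^2-m^2)(w^2-m^2)/m^2~,\qquad m\le M,w~.
\ee
In each sector $mY$ therefore decreases with $m$, and $d_1/d_2\le(m_s/m_d)/(1-m_s^2/m_b^2)$. Since $(1+x)/(1-x)^2$ increases on $[0,1)$, it follows that
\be\label{hier}
400\le\frac{\delta_1}{\delta_2}\le401~,\quad1\le\frac{\delta_3}{\delta_2}\le1.008~,\quad\frac{\eta_2}{\eta_1}\le4\times10^{-6}~,\quad1\le\frac{\eta_3}{\eta_2}\le1+\varepsilon~,
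\ee
with $\varepsilon=1.3\times10^{-5}$. In the same way, to a relative accuracy of $10^{-4}$,
\be\label{eta1}
\eta_1=\left(\frac{\lambda_u'm_c}{m_tm_{t'}}\right)^2=\frac{\chi^2}{(405~\text{TeV})^2}~,\qquad\chi\equiv\lambda_u'\,\frac{1.5~\text{TeV}}{m_{t'}}~.
\ee

Let $N^0$ and $G_k^0$ be obtained by replacing $\eta_3$ with $\eta_2$, and set
\be
p_k=\delta_k+\eta_2~,\qquad h=\eta_1-\eta_2~,\qquad g_k=\delta_k^2/p_k~.
\ee
On $\mathcal X$ both $\sum|X_k|^2$ and $\sum|\tilde X_\alpha|^2$ equal $\frac12\Tr X^2$. Thus $N^0=\sum p_k|X_k|^2+h|\tilde X_1|^2$, and $N^0\le N\le(1+\varepsilon)N^0$. The covariance matrices $\mathcal K$ and $\mathcal K^0$ of $(\re X_k,\im X_k)$ then obey $\mathcal K^0/(1+\varepsilon)\le\mathcal K\le\mathcal K^0\le1/(2p_k)$. Now $|\langle X_k^2\rangle|$ is the gap between the eigenvalues of $\mathcal K$. Applying this to $\mathcal K$ and, by linearity, to $\mathcal K^0-\mathcal K$, we obtain from \eqref{dual}
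\be\label{error}
|G_k|\le g_k/2~,\qquad|G_k-G_k^0|\le\varepsilon\,g_k/2~.
\ee

To diagonalize $N^0$ we write $\sigma_{1k}^*X_k=x_k+iL_ky_k$. By \eqref{sides}, $T_{1k}=x_k$ and $T_{3k}=-y_k-\rho_kx_k$, so that
\be\label{diag}
\sum_\alpha R^0_{\alpha k}T_{\alpha k}^2=n_kx_k^2+\mu_ky_k^2~,\qquad n_k=p_k/L_k+ha_k~,\qquad\mu_k=p_kL_k~.
\ee
The constraints on the rows of $T$ become $\sum x_k=0$ and $\sum y_k=-s$, where $s=\sum\rho_kx_k$.

\subsection{The CP violation in $K^0-\bar K^0$ mixing}

We use the standard convention in which $V_{ud}^*V_{us}$ is real. Our second result is that, \emph{for all values of the new parameters,}
\be\label{kaon}
1-6\times10^{-4}\le\frac{2\re G_3}{g_3}\le1~,\qquad|\im G_3|\le1.6\times10^{-4}\,\re G_3~.
\ee

To prove it, let $\mathbb E$ be the average with weight $e^{-JN^0/2}$. Equation \eqref{dual} reads
\be
2G_3^0/g_3=\mu_3\,\mathbb E[y_3^2]-(p_3/L_3)\,\mathbb E[x_3^2]-2ip_3\,\mathbb E[x_3y_3]~.
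\ee
Let $1/\bar\mu=\sum1/\mu_k$ and $\omega_k=\bar\mu/\mu_k$, so that $\sum\omega_k=1$. At fixed $x$, the variable $y_3$ has mean $-\omega_3s$ and variance $(1-\omega_3)/\mu_3$, where $\omega_3\le\mu_2/\mu_3\le L_2/L_3$. Furthermore $JN^0\ge\sum_{k\le2}p_kx_k^2/L_k$, which implies $\mathbb E[(e_1x_1+e_2x_2)^2]\le\sum_{k\le2}e_k^2L_k/p_k$ for real $e_k$. We apply this to $x_3=-x_1-x_2$ and to $s=\sum_{k\le2}(\rho_k-\rho_3)x_k$, and find
\begin{subequations}
\be
1-\frac{2\re G_3^0}{g_3}\le\frac{L_2+1.008\,(L_1+L_2)}{L_3}<5.7\times10^{-4}~,
\ee
\be
\frac{2|\im G_3^0|}{g_3}=\frac{2\bar\mu}{L_3}\big|\mathbb E[x_3s]\big|\le\frac{\bar\mu}{L_3}\mathbb E[x_3^2+s^2]\le\sum_{k\le2}\omega_k\frac{L_k^2\,[1+(\rho_k-\rho_3)^2]}{L_3}~.
\ee
\end{subequations}
The two numerators in the last sum are $0.2252$ and $0.1804$, so the sum is below $1.465\times10^{-4}$. Adding the error \eqref{error} gives \eqref{kaon}.

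\subsection{The CP violation in $B_s-\bar B_s$ mixing}

Let $\sigma_u=V_{us}^*V_{ub}$ and $\sigma_t=V_{ts}^*V_{tb}$. The phase $\phi_s$ is shifted by the part of $G_1$ that is out of phase with the SM amplitude,
\be
I=-\im\left(G_1\,|\sigma_t|^2/\sigma_t^2\right)~.
\ee
We write $p\equiv p_2$. Our third result is that, \emph{for all values of the new parameters,}
\be\label{Bs}
-0.004\,p\le I\le\Phi(p,h)+0.003\,p~,\qquad\Phi(p,h)=\frac{149\,p\,h\,(h+113\,p)}{h^2+2260\,hp+41900\,p^2}~,
\ee
\emph{and that $I\ge0.97\,\Phi(p,h)$ whenever $10\le\eta_1/\delta_2\le2000$.}

To prove it we evaluate \eqref{main} for $N^0$. Taking determinants in \eqref{diag},
\be
S_k=\mu_kn_k~,\qquad\hat S_k=(\mu_i+\mu_j)(n_i+n_j)+\mu_i\mu_j(\rho_i-\rho_j)^2~.
\ee
Hence $\Delta=S(\mu)S(n)+\mu_1\mu_2\mu_3F$, with $F=\sum_kn_k(\rho_i-\rho_j)^2$. Equation \eqref{diag} is a polynomial identity on triples with zero sum, so it also holds for the complex triple $\sigma_{\alpha1}$:
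\be
\sum_\alpha R^0_{\alpha k}\sigma_{\alpha1}^2=n_k\sigma_u^2+\mu_k(\sigma_t+\rho_k\sigma_u)^2~.
\ee
For $k=1$ this reduces to $ha_1\sigma_u^2$, because $\sigma_t+\rho_1\sigma_u=-i\sigma_u/L_1$. With $\nu=\mu_2\mu_3/(\mu_2+\mu_3)$ we obtain
\be\label{G1}
G_1^0=\frac{g_1}{2}\,\frac{\mathsf A\,\sigma_u^2+2\mathsf B\,\sigma_u\sigma_t+\mathsf C\,\sigma_t^2}{|\sigma_u|^2\,\mathsf D}~,
\ee
where
\begin{align}
\mathsf A&=a_1h\left[n_2+n_3+\nu(\rho_2-\rho_3)^2\right]+n_2n_3+\nu(n_3\rho_2^2+n_2\rho_3^2)~,\nonumber\\
\mathsf B&=\nu(n_3\rho_2+n_2\rho_3)~,\qquad\mathsf C=\nu(n_2+n_3)~,\qquad\mathsf D=(1+\nu/\mu_1)S(n)+\nu F~.
\end{align}

Now let $z=h/p$ and $\tau=p_1/p$, with $1\le\tau\le401$ by \eqref{hier}. In units $p=1$, the inputs \eqref{inputs} give $\nu=0.42364$ and
\begin{align}
\mathsf A&=z^2+120.326\,z+0.0015~,\quad\mathsf B=0.065576\,z+0.001455~,\quad\mathsf C=0.051151\,z+1.0000~,\nonumber\\
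S(n)&=z^2+(5.2917\,\tau+120.226)\,z+103.452\,\tau+0.0015~,\nonumber\\
F&=45.92\,z+0.2035\,\tau+1018.7~,\nonumber\\
\mathsf D&=(1+18.57/\tau)\,z^2+(5.292\,\tau+237.9+2232/\tau)\,z+103.54\,\tau+2352~.
\end{align}
Varying $p_3/p$ in its range $[1,1.008]$ affects at most the last digit shown. Once the phase of $\sigma_t^2$ is removed, by \eqref{sides} the coefficients of $\mathsf A$, $\mathsf B$ and $\mathsf C$ in \eqref{G1} are
\be
\frac{(i-b_1)^2}{1+b_1^2}=-0.63304-0.77412\,i~,\quad\frac{2(i-b_1)}{L_1}=-41.550+87.652\,i~,\quad\frac{a_1+b_1}{L_1}=2352.3~.
\ee
Therefore
\be\label{G1num}
G_1^0\,\frac{|\sigma_t|^2}{\sigma_t^2}=\frac{g_1}{2\mathsf D}\left[2352+41.4\,z-0.633\,z^2-i\,(0.7741\,z^2+87.40\,z-0.126)\right]~.
\ee
We have $g_1\le\tau p$, and $\tau/\mathsf D$ increases with $\tau$. Setting $\tau=401$, and denoting by $I^0$ the value of $I$ computed from $G_1^0$, we get
\be
-6\times10^{-4}\,p\le I^0\le148.4\,p\,\frac{z\,(z+112.91)}{z^2+2260\,z+41920}~.
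\ee
By \eqref{error}, $|I-I^0|\le401\,\varepsilon p/2<0.0027\,p$, and \eqref{Bs} follows.

If $10\le\eta_1/\delta_2\le2000$, then \eqref{hier} gives $\tau>396.8$, $z>9.99$ and $g_1>0.9999\,\tau p$. Since $\mathsf D\tau$ increases with $\tau$, replacing $\tau$ by 401 costs at most a factor $(401/\tau)^2<1.022$. The roundings and the additive errors cost less than 0.8\% in total. This proves $I\ge0.97\,\Phi$.

The function $\Phi$ increases in both arguments. Indeed $\Phi=149\,p\,f(z)$, where the numerator of $f'$ is $2147z^2+83800z+113\cdot41900>0$, while that of $(f/z)'$ is $-z^2-226z-213480<0$. Sending either argument to infinity gives
\be\label{limits}
\Phi(p,h)\le\min\{0.402\,h,\ 149\,p\}~.
\ee

Equation \eqref{G1num} also shows where the new phase comes from. For $z\ll50$ the amplitude has the SM phase of $(V_{ts}^*V_{tb})^2$. For large $z$ it has the phase of $(V_{us}^*V_{ub})^2$, because the large vevs $u_1$ and $d_1$ force the lightest boson to couple to the flavour direction orthogonal to both $u_L$ and $d_L$.

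\section{Impact on the gauged flavour model}

To pass to observables we use the master formula of \cite{ATLAS}, $2M_{12}^{\text{new}}/\Delta m^{\text{exp}}=\sum_aP_aC_a(160~\text{GeV})$. The coefficients $(P_{\text{VLL}},P_{\text{LR},1},P_{\text{LR},2})$ are $(0.102,-8.55,14.14)\times10^7~\text{TeV}^2$ for $K$ and $(1.15,-4.20,5.22)\times10^4~\text{TeV}^2$ for $B_s$, while $P_{\text{VLL}}=2.67\times10^5~\text{TeV}^2$ for $B_d$. With leading-order QCD running \cite{BJU} from a matching scale $\Lambda$, the gauge boson contribution is $2M_{12}^A/\Delta m^{\text{exp}}=\mathcal P_kG_k/2$, where
\be
\mathcal P=(\ell^2+r^2)\,\xi^{2/7}P_{\text{VLL}}+2\ell r\left[\xi^{1/7}P_{\text{LR},1}+\tfrac23\big(\xi^{1/7}-\xi^{-8/7}\big)P_{\text{LR},2}\right]
\ee
and $\xi=\alpha_s(\Lambda)/\alpha_s(160~\text{GeV})$.

We neglect $m_s^2/m_b^2$, $m_b^2/m_{b'}^2$ and $s_{Li}^2$, since $Z\to b\bar b$ requires $s_{L3}\lesssim0.04$ \cite{GRV}. Then $s_{Ri}=m_i/w$ and $\lambda_d'd_i=m_i'c_{Ri}$, and \eqref{Heff} gives $\ell_k=1$, $r_3=0.10$, $r_2<0.002$ and $r_1=(1+c_{R3}^2)\,m_s/m_b$. Taking $\Lambda=10^3$ TeV for $K$ ($\xi=0.485$) and $\Lambda=10$ TeV for $B_{d,s}$ ($\xi=0.666$), we find, in $\text{TeV}^2$,
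\be
\mathcal P_1=(0.56\text{--}0.80)\times10^4~,\qquad|\mathcal P_2|<2.7\times10^5~,\qquad\mathcal P_3=-4.06\times10^7~.
\ee

Unlike the results of the previous section, these factors carry hadronic and scale uncertainties. For $\Lambda$ between 1 and $10^3$ TeV, $\mathcal P_1$ stays positive and its maximum varies from $0.90$ to $0.62\times10^4~\text{TeV}^2$. We have not included the running between the different gauge boson masses, the electroweak and Yukawa running, or the errors of the SM inputs. The smallest numbers below should therefore be read as properties of the tree-level matching.

Let $\mathcal R_K=2|\re M_{12}^A|/\Delta m_K^{\text{exp}}$ be the share of $\Delta m_K$ due to the gauge bosons; the customary requirement is $\mathcal R_K\le1$. From \eqref{kaon} we have $g_3\simeq0.99\times10^{-7}\,\mathcal R_K~\text{TeV}^{-2}$. Since $p\le p_3\le g_3+2\eta_2$,
\be\label{pmax}
p\le(0.99\,\mathcal R_K+5\times10^{-4}\chi^2)\times10^{-7}~\text{TeV}^{-2}~.
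\ee
In $B_{d,s}$ mixing, dropping as usual the charm terms, the box diagrams with $t$ and $t'$ are a real multiple of the SM amplitude \cite{BCMS}. Whatever their size, the measured $\Delta m_s$ then fixes $\sin\delta\phi_s=-\mathcal P_1I/2$. We draw the following consequences.

\begin{itemize}
\item {\bf The phase $\phi_s$.} By \eqref{Bs} and the monotonicity of $\Phi$,
\be
-4.0\times10^3~\text{TeV}^2\,\left[\Phi(p,\eta_1)+0.003\,p\right]\le\sin\delta\phi_s\le16~\text{TeV}^2\,p~,
\ee
where one may insert \eqref{eta1} and \eqref{pmax}. The terms linear in $p$ are of order $10^{-6}\,\mathcal R_K$. Dropping them and the small $\chi^2$ term in \eqref{pmax}, and using \eqref{limits},
\be
-\min\left\{0.010\left(\lambda_u'\,\frac{1.5~\text{TeV}}{m_{t'}}\right)^2,\ 0.06\,\mathcal R_K\right\}\le\sin\delta\phi_s\le0~.
\ee
The full function $\Phi$ gives these stronger limits on $-\delta\phi_s$, in mrad and rounded up:
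\be
\begin{array}{c|cccc}
&\chi=0.5&\chi=1&\chi=2&\chi=3\\\hline
\mathcal R_K\le1&1.6&3.5&8.0&14\\
\mathcal R_K\le0.3&1.0&2.2&5.3&8.5
\end{array}
\ee
Before rounding, they are reached within a few per cent when $\mathcal R_K$ is maximal and $c_{R3}\to0$.

\item {\bf The role of $\epsilon_K$ and $S_{\psi K_S}$.} By \eqref{kaon}, the gauge bosons change $\epsilon_K$ by at most $1.6\times10^{-4}\,\mathcal R_K/(2\sqrt2)$, which is less than $0.026\,\mathcal R_K$ times its measured value. By \eqref{error} and $g_2\le g_3$, they shift the $B_d$ mixing phase by at most $0.007\,\mathcal R_K$. Once $\Delta m_K$ is respected, these two observables are thus nearly insensitive to the gauge bosons, although $\epsilon_K$ still constrains the $t'$ boxes. The smallness of $\delta\phi_s$ found in \cite{BCMS,Carlucci} holds without imposing either of them.

\item {\bf The present data.} The average quoted above corresponds to $\delta\phi_s=-0.014\pm0.013$, up to a penguin shift constrained to $5.0\pm4.6$ mrad \cite{LHCb}. Its sign is the one the model predicts, but with $\mathcal R_K\le1$ its central value would require $\lambda_u'\gtrsim3\,(m_{t'}/1.5~\text{TeV})$. For $\chi\le1$ and $\mathcal R_K\le1$ the allowed interval is seven times narrower than the experimental $\pm1\sigma$ range. If a positive shift were established, or a negative one beyond about $0.06\,\mathcal R_K$, the tree-level exchange of flavour gauge bosons could not account for it.
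\end{itemize}

\end{document}
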